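\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\mrestr}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Integral varifolds from the abelian Higgs model]{Integral varifolds from the abelian Higgs model: a short proof}
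\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pigati and Stern proved that critical points of the self-dual abelian Higgs energies $E_\epsilon$ with bounded energy, on a closed Riemannian manifold, concentrate as $\epsilon\to0$ on a stationary integral varifold of codimension two. They also proved that the zero sets converge to its support and that the curvatures converge to an integral cycle. We give a short, self-contained proof of the full theorem.

All pointwise estimates come from comparison with a single positive function. Integrality follows from Stokes' theorem on one two-dimensional slice, where the zeros of the Higgs field are counted with the sign of the curvature. The proof uses no exponential decay, no gauge fixing, no compactness theorem for solutions, and no information about entire planar solutions.
\end{abstract}

\maketitle

\section{Introduction}

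Since the work of Modica and Mortola \cite{MM}, the Allen--Cahn energy has served as a diffuse substitute for the area of hypersurfaces. Hutchinson and Tonegawa \cite{HT} showed that this correspondence reaches beyond minimizers: any sequence of critical points with bounded energy gives rise to a stationary integral varifold of codimension one.

In codimension two, the corresponding role belongs to the self-dual abelian Higgs energy
\[
E_\epsilon(u,\nabla):=\int_M e_\epsilon(u,\nabla),\qquad
e_\epsilon(u,\nabla):=|\nabla u|^2+\epsilon^2|F_\nabla|^2+\frac{(1-|u|^2)^2}{4\epsilon^2},
\]
where $u$ is a section of a Hermitian line bundle $L\to M$ and $\nabla$ is a metric connection, with curvature $F_\nabla=-i\omega$. In the plane, Taubes classified the critical points of finite energy and showed that their energy lies in $2\pi\Z$ (see \cite{JT}). Hong, Jost and Struwe \cite{HJS} studied the limit $\epsilon\to0$ for vortices on closed surfaces. The general picture is given by the following theorem of Pigati and Stern \cite[Theorem~1.1]{PS}. As in their paper, a critical point is a smooth solution of the Euler--Lagrange equations.

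\begin{thm}[Pigati--Stern]\label{main}
Let $(M^n,g)$ be a closed, oriented Riemannian manifold, $n\ge2$, and let $L\to M$ be a Hermitian line bundle. Suppose that $(u_\epsilon,\nabla_\epsilon)$ is critical for $E_\epsilon$ and that $E_\epsilon(u_\epsilon,\nabla_\epsilon)\le\Lambda<\infty$. Then every sequence $\epsilon\to0$ has a subsequence along which the following hold.
\begin{enumerate}
\item[(i)] The measures $\frac1{2\pi}e_\epsilon(u_\epsilon,\nabla_\epsilon)\vol_g$ converge, in duality with $C^0(M)$, to the weight $\mu$ of a stationary integral $(n-2)$-varifold $V$.
\item[(ii)] For each $\delta\in[0,1)$, the sets $\{|u_\epsilon|\le\delta\}$ converge to $\spt\mu$ in the Hausdorff topology. (If $\mu=0$, they are eventually empty.)
\item[(iii)] The $(n-2)$-currents dual to $\frac1{2\pi}\omega_\epsilon$ converge to an integral cycle $\Gamma$ with $|\Gamma|\le\mu$.
\end{enumerate}
\end{thm}

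The proof in \cite{PS} has three long stages. First, a bootstrap through Green's function and an intermediate $(n-3)$-monotonicity formula leads to the sharp monotonicity formula. Next, the energy is shown to decay exponentially away from the vortices. Finally, for integrality, good slices are selected by maximal functions, the vortices in a slice are grouped into clusters, and each cluster is shown to converge, in a suitable gauge, to an entire planar solution with quantized energy. The treatment of the gradient flow by Parise, Pigati and Stern \cite{PPS} works more directly with the slices, but it too compares them with entire planar solutions.

The purpose of this paper is to prove Theorem \ref{main} without these three stages. We organize the argument around the function
\[
v:=\frac{1-|u|^2}{2\epsilon^2}+\epsilon^{1/n},
\]
which is bounded in $L^1$ and has the same weak limit as the energy density. The three stages are replaced as follows.

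\begin{itemize}
\item The maximum principle, applied to the quotients $|\omega|/v$ and $|\nabla u|/v$, gives $|\omega|\le(1+C\epsilon^{1/n})v$ and $|\nabla u|\le3\epsilon v$. The first bound costs a factor $r^{C\epsilon^{1/n}}$ in the monotonicity formula. This is harmless for $r\ge\epsilon$, so no bootstrap is needed.
\item One integration by parts bounds $\int v\log\frac1{\epsilon^2v}$. This is all we need to know about the region where $|u|$ is close to $1$.
\item On a typical slice normal to the limit varifold, $|\omega_{12}|$ is close to $v$ in $L^1$. Hence a smoothed sign $\chi$ of $\omega_{12}$ is locally constant near the zeros of $u$, and $\int|d\chi||\nabla u|$ is small. Stokes' theorem then shows that $\int v\approx\int\chi\omega$ is close to $2\pi$ times the number of zeros, counted with degree and with the sign $\chi$.
\end{itemize}
The last step also produces the zeros required in (ii). With $\chi$ replaced by $1$, it gives the integrality of $\Gamma$.

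\begin{remark}
Several ingredients are borrowed. From \cite{PS} we keep the Bochner identities, the stress-energy tensor, and the plan of blowing up at a typical point and applying Allard's strong constancy lemma \cite{All}. The curvature bound descends from \cite[Theorem~III.8.1]{JT} and is close to the preliminary estimate in \cite[Section~3]{PS}. In flat space, bounds of the same shape with no error terms are recorded in \cite{DHP}. Maximum principles for quotients are classical \cite{PW}. Our rectifiability argument is a special case of the theory of Ambrosio and Soner \cite{AS}, and the singular integral proof of the constancy lemma follows \cite{All,DDG}.

The inequality between the Jacobian and the energy density is due to Bogomol'nyi \cite{Bog}, and the approximate quantization of the \emph{signed} flux is well known (see, e.g., \cite{CJ}). For minimizers, Li and Orriols \cite{LO} replace the energy on normal fibres by the vorticity. For stable critical points in dimension three, Badran, Guaraco and Halavati \cite{BGH} use stability to prove that $|\omega|-\frac{1-|u|^2}{2\epsilon^2}\to0$ in $L^1_{loc}$, and they identify the weak limit of both terms with that of the energy. We have not seen the logarithmic estimate or the count weighted by the sign of the curvature elsewhere.
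\end{remark}

No result of \cite{PS} is assumed. Apart from basic geometry and measure theory, we use four textbook theorems, each stated where it is needed: two linear elliptic estimates, the characterization of rectifiable measures by tangent planes, and the weak-type Calder\'on--Zygmund inequality.

\subsection{Organization of the paper}
Section \ref{sec.eq} sets up the equations, and Section \ref{sec.pt} proves the pointwise bounds. Monotonicity and clearing-out are derived in Section \ref{sec.mono}, and the logarithmic estimate in Section \ref{sec.log}. In Section \ref{sec.var} we pass to the limit and prove Theorem \ref{main}. The Appendix contains the constancy lemma.

\section{The field equations on a line bundle}\label{sec.eq}

We write $\langle\cdot,\cdot\rangle$ for the real inner product on $L$, $D$ for the Levi-Civita connection, $\Delta=-d^*d$ for the Laplacian on functions, and $\Delta_H=dd^*+d^*d$ for the Hodge Laplacian. In a local unitary trivialization, $\nabla=d-iA$ and $\omega=dA$. In an orthonormal frame, $|\omega|^2=\sum_{a<b}\omega_{ab}^2$. The constants $C,c>0$ depend only on $(M,g)$ and $\Lambda$, and $\epsilon$ is always small in terms of these data.

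Let $(u,\nabla)$ be critical for $E_\epsilon$, with energy at most $\Lambda$, and set
\[
\sigma:=\frac{1-|u|^2}{2\epsilon^2},\qquad j:=\langle\nabla u,iu\rangle,\qquad
e:=e_\epsilon(u,\nabla)=|\nabla u|^2+\epsilon^2|\omega|^2+\epsilon^2\sigma^2 .
\]
The Euler--Lagrange equations are
\begin{equation}\label{EL}
\nabla^*\nabla u=\sigma u,\qquad \epsilon^2d^*\omega=j .
\end{equation}
Differentiating $j$, we get $dj=\psi-|u|^2\omega$, where $\psi(X,Y):=2\langle i\nabla_Xu,\nabla_Yu\rangle$. In a unitary frame, $\psi$ is twice the wedge product of the real and imaginary parts of $\nabla u$, so $|\psi|\le|\nabla u|^2$. In particular, the Jacobian
\begin{equation}\label{jac}
J:=\omega+dj=\psi+2\epsilon^2\sigma\omega\qquad\text{satisfies}\qquad|J|\le e .
\end{equation}

Now introduce the operator $\cL:=-\epsilon^2\Delta+|u|^2$. The first equation in \eqref{EL} gives $\frac12\Delta|u|^2=|\nabla u|^2-\sigma|u|^2$. This and the exterior derivative of the second equation read
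\begin{equation}\label{pair}
\cL\sigma=|\nabla u|^2,\qquad \epsilon^2\Delta_H\omega+|u|^2\omega=\psi .
\end{equation}
At a negative minimum of $\sigma$ we would have $\cL\sigma<0$. Hence $\sigma\ge0$, that is, $|u|\le1$.

\section{Bochner inequalities and pointwise bounds}\label{sec.pt}

Let $K=K(M,g)$ bound the curvature terms in the Weitzenb\"ock formulas for one-forms and two-forms. By \eqref{pair} and Kato's inequality,
\begin{equation}\label{boch1}
\cL|\omega|\le|\nabla u|^2+K\epsilon^2|\omega|\qquad\text{on }\{\omega\ne0\}.
\end{equation}
Next, commuting derivatives in an orthonormal frame and using \eqref{EL}, we find
\begin{align*}
\nabla_a\nabla_a\nabla_bu&=-\nabla_b(\sigma u)+(d^*\omega)_b\,iu-2\omega_{ab}\,i\nabla_au+\Ric_{ab}\nabla_au\\
&=(\epsilon^{-2}|u|^2-\sigma)\nabla_bu-2\omega_{ab}\,i\nabla_au+\Ric_{ab}\nabla_au,
\end{align*}
because $\langle\nabla_bu,u\rangle u+\langle\nabla_bu,iu\rangle iu=|u|^2\nabla_bu$. When we pair with $\nabla_bu$, the middle term becomes $-2\langle\omega,\psi\rangle$. Therefore
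\begin{equation}\label{boch2}
\cL|\nabla u|\le\epsilon^2(\sigma+2|\omega|+K)|\nabla u|\qquad\text{on }\{\nabla u\ne0\}.
\end{equation}

We compare both $|\omega|$ and $|\nabla u|$ with the function $v$ of the introduction. Set
\[
\tau:=\epsilon^{1/n},\qquad v:=\sigma+\tau,\qquad h:=\epsilon^2v ,
\]
and note that $\epsilon^3\le h\le1$ and $\frac12(1-|u|^2)\le h$.

\begin{prop}\label{ptwise}
Everywhere on $M$ we have
\begin{gather}
|\omega|\le(1+C\tau)v,\qquad|\nabla u|\le3\epsilon v,\label{b1}\\
|dv|\le3\epsilon^{-1}v,\qquad|D\omega|\le C\epsilon^{-1}v.\label{b2}
\end{gather}
\end{prop}

\begin{proof}
Let $f$ be $|\omega|$ or $|\nabla u|$, and suppose that $\lambda:=\max(f/v)>0$ is attained at $x_0$. Then $f-\lambda v$ is smooth near $x_0$ and attains its maximum value $0$ there. Hence
\begin{equation}\label{touch}
\cL f\ge\lambda\cL v=\lambda(|\nabla u|^2+\tau|u|^2)\ge\lambda(|\nabla u|^2+\tau-2h)\qquad\text{at }x_0 .
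\end{equation}

First take $f=|\omega|$; we may assume $\lambda>1$. Comparing \eqref{touch} with \eqref{boch1} gives $K\lambda h\ge\lambda(\tau-2h)$ at $x_0$, so that
\begin{equation}\label{hlow}
h(x_0)\ge c\tau .
\end{equation}
By \eqref{pair} and \eqref{boch1}, the function $f_0:=(|\omega|-\sigma)^+$ satisfies $-\Delta f_0\le K|\omega|$ on $\{f_0>0\}$, and thus weakly on $M$. A nonnegative weak solution of $-\Delta f_0\le f_1$ obeys $\sup f_0\le C(\|f_0\|_{L^n}+\|f_1\|_{L^n})$; see \cite[Theorem~8.17]{GT}. Since $f_0\le|\omega|$, $\epsilon^2|\omega|\le\lambda$ and $\int\epsilon^4|\omega|^2\le\epsilon^2\Lambda$, we get
\[
(\lambda-1)h(x_0)\le\epsilon^2f_0(x_0)\le C\|\epsilon^2\omega\|_{L^n}\le C(\lambda^{n-2}\epsilon^2\Lambda)^{1/n}\le C\lambda\tau^2 .
\]
With \eqref{hlow}, this gives $\lambda-1\le C\lambda\tau$, and so $\lambda\le1+C\tau$.

Now take $f=|\nabla u|$. We have just seen that $\sigma+2|\omega|\le4v$. So \eqref{touch} and \eqref{boch2} give, at $x_0$,
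\[
\lambda^2v^2+\tau\le4\epsilon^2v^2+(K+2)\epsilon^2v\le9\epsilon^2v^2+C\epsilon^2 .
\]
As $C\epsilon^2\le\tau$, we conclude that $\lambda\le3\epsilon$. This proves \eqref{b1}.

The bound on $dv$ follows from $|dv|\le\epsilon^{-2}|u||\nabla u|$. It shows that $v$ varies by at most a fixed factor on each ball of radius $\epsilon$. Finally, the interior estimate
\[
\epsilon|D\omega|(x)\le C\sup_{B_\epsilon(x)}\big(|\omega|+\epsilon^2|\Delta_H\omega|\big)
\]
holds for every smooth form, by the $W^{2,p}$ estimates \cite[Theorem~9.11]{GT} and scaling. By \eqref{pair} and \eqref{b1}, its right-hand side is at most $Cv(x)$.
\end{proof}

As a consequence, with the \emph{discrepancy} defined by $\xi:=\epsilon^2(|\omega|^2-v^2)$, we have
\begin{equation}\label{cons}
e\le Cv,\qquad|j|\le3\epsilon v,\qquad\xi\le C\tau(e+1).
\end{equation}
The last bound uses $\epsilon^2v^2\le2(e+1)$. Note also that $0\le\epsilon^2(v^2-\sigma^2)\le2\tau$.

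\section{Inner variations and monotonicity}\label{sec.mono}

Define the symmetric tensors
\[
S(X,Y):=\langle\nabla_Xu,\nabla_Yu\rangle+\epsilon^2\langle\iota_X\omega,\iota_Y\omega\rangle,\qquad T:=eg-2S .
\]
In a synchronous orthonormal frame, \eqref{EL} and $d\omega=0$ give
\begin{align*}
\tfrac12\partial_b|\nabla u|^2&=\partial_a\langle\nabla_au,\nabla_bu\rangle+\sigma\langle\nabla_bu,u\rangle-\omega_{ba}j_a,\\
\tfrac12\partial_b(\epsilon^2|\omega|^2)&=\epsilon^2\partial_a(\omega_{al}\omega_{bl})+\omega_{ba}j_a,\\
\tfrac12\partial_b(\epsilon^2\sigma^2)&=-\sigma\langle\nabla_bu,u\rangle .
\end{align*}
Summing these shows that $T$ is divergence-free. Moreover, $0\le S\le eg$ and $\tr S=|\nabla u|^2+2\epsilon^2|\omega|^2$. Thus
\begin{equation}\label{stress}
\operatorname{div}T=0,\qquad-eg\le T\le eg,\qquad\tr T=(n-2)e-2\xi+O(\tau).
\end{equation}
Fix $r_0\le1$ smaller than the injectivity radius, and put $\cE(x,r):=\int_{B_r(x)}(e+1)$.

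\begin{prop}\label{mono}
The function $r\mapsto\exp(Cr^2)\,r^{2-n+C\tau}\cE(x,r)$ is nondecreasing on $(0,r_0)$.
\end{prop}

\begin{proof}
The tensor $T+g$ is divergence-free. By \eqref{cons} and \eqref{stress}, its trace is at least $(n-2-C\tau)(e+1)$. The field $X:=\operatorname{grad}\frac12\dist(x,\cdot)^2$ satisfies $|DX-g|\le Cr^2$ on $B_r(x)$. Hence
\[
r\,\partial_r\cE\ge r\int_{\partial B_r(x)}(T+g)(\partial_r,\partial_r)=\int_{B_r(x)}\langle T+g,DX\rangle\ge(n-2-C\tau-Cr^2)\,\cE .\qedhere
\]
\end{proof}

\begin{cor}[clearing-out]\label{clear}
For $\epsilon\le r<r_0$ we have $\cE(x,r)\ge c\,h(x)^2r^{n-2}$.
\end{cor}

\begin{proof}
On $B_\epsilon(x)$, \eqref{b2} gives $e+1\ge\frac12\epsilon^2v^2\ge c\epsilon^{-2}h(x)^2$. This is the claim for $r=\epsilon$. For larger $r$, apply Proposition \ref{mono} and observe that $(\epsilon/r)^{C\tau}\ge\epsilon^{C\tau}\to1$ as $\epsilon\to0$.
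\end{proof}

\section{A logarithmic estimate away from the zero set}\label{sec.log}

Since $|u|^2=1-2\epsilon^2\sigma$, the first equation in \eqref{pair} can be written as
\begin{equation}\label{veq}
v-\epsilon^2\Delta v=|\nabla u|^2+2\epsilon^2\sigma^2+\tau=e-\xi+O(\tau).
\end{equation}
Integrating the first equality, we see that $\int_Mv\le C$. The next estimate says that little of this mass lies where $h$ is small.

\begin{prop}\label{logest}
For every nonnegative $\varphi\in C^1(M)$,
\[
\int_M\varphi\,v\log\frac1h\le20\int_M\varphi\,v+C\tau|\log\epsilon|\,\|\varphi\|_{C^1}.
\]
\end{prop}

\begin{proof}
Let $\ell:=\log(1/h)$, so that $0\le\ell\le3|\log\epsilon|$ and $d\ell=-dv/v$. Multiply \eqref{veq} by $\varphi\ell$ and integrate by parts:
\[
\int\varphi v\ell=\int\varphi\Big(\ell\,(|\nabla u|^2+2\epsilon^2\sigma^2)+\epsilon^2\frac{|dv|^2}v\Big)+\int\ell\,\big(\tau\varphi-\epsilon^2\langle d\varphi,dv\rangle\big).
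\]
By Proposition \ref{ptwise}, the first integrand on the right is at most $\varphi\,(11h\ell+9)v\le20\varphi v$. The second is at most $C|\log\epsilon|(\tau+\epsilon v)\|\varphi\|_{C^1}$.
\end{proof}

\section{The limit varifold}\label{sec.var}

We now consider a sequence $(u_k,\nabla_k)$ as in Theorem \ref{main}, with $\epsilon_k\to0$. We usually omit the index $k$, and we identify functions and tensors with measures through the volume form. Since $e$, $T$ and $\omega$ are bounded in $L^1$, we may pass to a subsequence along which all three converge weakly as measures. No further subsequence will be extracted. By \eqref{cons} and \eqref{stress},
\[
\tfrac1{2\pi}e\wto\mu,\qquad\tfrac1{2\pi}T\wto P\mu,
\]
where $P$ is a field of symmetric tensors satisfying
\begin{equation}\label{Pprops}
-g\le P\le g,\qquad\tr P\ge n-2,\qquad\int_M\langle P,DX\rangle\,d\mu=0
\end{equation}
for all $C^1$ vector fields $X$.

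\subsection{Rectifiability and stationarity}

By Proposition \ref{mono}, the function $\exp(Cr^2)r^{2-n}(2\pi\mu+\vol_g)(B_r(x))$ is nondecreasing in $r$. Hence $\mu(B_r(x))\le Cr^{n-2}$, and the density
\[
\theta(x):=\lim_{r\to0}\frac{\mu(B_r(x))}{\alpha_{n-2}r^{n-2}}
\]
exists and is finite at every point. Here $\alpha_m$ is the volume of the unit ball of $\R^m$.

\begin{lem}\label{density}
If $x_k\to x$ and $h_k(x_k)\ge\beta>0$ along a subsequence, then $\theta(x)>0$. Moreover, $\theta>0$ everywhere on $\spt\mu$.
\end{lem}

\begin{proof}
The first claim follows from Corollary \ref{clear} by letting $k\to\infty$ and then $r\to0$. For the second, suppose that $h_k\le\exp(-21)$ on an open set $U$ for infinitely many $k$. Along these $k$, Proposition \ref{logest} gives $\int\varphi v\to0$ for all nonnegative $\varphi\in C^1_c(U)$. Since $e\le Cv$, it follows that $\mu(U)=0$. Thus the first claim applies at every point of $\spt\mu$, with $\beta=\exp(-21)$.
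\end{proof}

For $x\in M$, let $\mu_{x,r}(A):=r^{2-n}\mu(\exp_x(rA))$ denote the rescalings of $\mu$ in $T_xM$.

\begin{prop}\label{rect}
Let $x\in\spt\mu$ be a Lebesgue point of $P$ with respect to $\mu$. Then $P(x)$ is the orthogonal projection onto an $(n-2)$-plane $\Pi_x$, and $\mu_{x,r}\wto\theta(x)\cH^{n-2}\mrestr\Pi_x$ as $r\to0$. Consequently, $\mu$ is the weight of a stationary rectifiable $(n-2)$-varifold $V$ with multiplicity $\theta$.
\end{prop}

\begin{proof}
Let $\nu$ be any subsequential limit of $\mu_{x,r}$. Then $\nu(B_R)=\theta(x)\alpha_{n-2}R^{n-2}$ for all $R>0$. Testing \eqref{Pprops} with rescaled vector fields gives $\int\langle P(x),DX\rangle\,d\nu=0$ for all compactly supported $X$ on $T_xM$. So $\nu$ is invariant under translations along the range $\Pi_x$ of $P(x)$. In other words, $\nu=\nu'\times\cH^m$ on $\Pi_x^\perp\times\Pi_x$, where $m:=\dim\Pi_x\ge\tr P(x)\ge n-2$. Letting $R\to0$ in
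\[
0<\theta(x)\alpha_{n-2}R^{n-2}=\nu(B_R)\le\alpha_mR^m\nu'(B_R)
\]
shows that $m=n-2$ and $\nu'(\{0\})\ge\theta(x)$. Thus $\nu\ge\theta(x)\cH^{n-2}\mrestr\Pi_x$, and equality holds because both measures give the same mass to each $B_R$. The $n-2$ nonzero eigenvalues of $P(x)$ are at most $1$ and their sum is at least $n-2$, so they all equal $1$.

We now use the following criterion \cite[Theorem~11.8]{Sim}. If the rescalings of a Radon measure $\mu$ converge at $\mu$-almost every $x$ to $\theta(x)\cH^{n-2}\mrestr\Pi_x$, for some $(n-2)$-plane $\Pi_x$ and some $\theta(x)\in(0,\infty)$, then $\mu=\theta\cH^{n-2}\mrestr\Sigma$ for a countably rectifiable set $\Sigma$ with approximate tangent planes $\Pi_x$. This defines $V$. Since $P$ is the tangent projection, the last identity in \eqref{Pprops} says that $V$ is stationary.
\end{proof}

In particular $\tr P=n-2$, so $\int_M\xi\to0$ by \eqref{stress}. Also $\xi^+\to0$ in $L^1$ by \eqref{cons}. Using \eqref{veq} and then \eqref{b1}, we obtain
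\begin{equation}\label{equi}
\int_M|\xi|\to0,\qquad\tfrac1{2\pi}v\wto\mu,\qquad\tfrac1{2\pi}\omega\wto\Omega\mu,
\end{equation}
where $\Omega$ is a field of two-forms with $|\Omega|\le1$.

\subsection{Counting zeros on a slice}

Call $x\in\spt\mu$ a \emph{good point} if it is a Lebesgue point of both $P$ and $\Omega$. Good points have full $\mu$-measure. At such a point we use positively oriented normal coordinates $y=(z,t)\in\R^2\times\R^{n-2}$ in which $\Pi_x=\{z=0\}$. The rest of Theorem \ref{main} will follow from the next statement.

\begin{prop}\label{key}
At every good point $x$ we have
\[
\theta(x)\in\Z,\qquad\theta(x)\Omega(x)\in\Z\,dy^1\wedge dy^2,\qquad\dist(x,u_k^{-1}(0))\to0 .
\]
\end{prop}

We begin by blowing up at $x$. Given $r>0$, replace the coordinates $y$ by $y/r$, the metric by $r^{-2}g$, and $\epsilon$ by $\epsilon/r$, and multiply $e$, $v$ and $\xi$ by $r^2$. The function $h=\epsilon^2v$ and the tensors $j,\omega,J,S,T$ are unchanged. The relations \eqref{jac}, \eqref{b1}, \eqref{b2}, $|j|\le3\epsilon v$ and $\operatorname{div}T=0$ remain valid, with the same number $\tau$.

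For fixed small $r$, Proposition \ref{logest} and \eqref{equi} give, before rescaling,
\[
\limsup_{k\to\infty}\int_{B_{4r}(x)}v\log\frac1h\le40\pi\,\mu(B_{5r}(x))\le Cr^{n-2}.
\]
Now let $r=r_k$ tend to $0$ sufficiently slowly, and keep the same names for the rescaled objects. Then $\epsilon\to0$, and $g$ converges smoothly on compact sets to the Euclidean metric. With $\nu:=2\pi\theta(x)\cH^{n-2}\mrestr\Pi_x$ and $Q:=B_3^2\times B_1^{n-2}$, we have
\begin{gather}
e\wto\nu,\qquad v\wto\nu,\qquad T\wto P(x)\nu,\qquad\omega\wto\Omega(x)\nu\qquad\text{on }\R^n,\label{bu1}\\
\int_Q|\xi|\to0,\qquad\int_Qv\log\frac1h\le C .\label{bu2}
\end{gather}
From now on, components refer to the rescaled coordinates, integrals are taken with respect to Lebesgue measure, and $k$ is large. The indices $p,q$ range over $3,\dots,n$. When $n=2$, we regard $B_1^{n-2}$ as a single point of unit mass.

Define
\[
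\eta:=\big|v-|\omega_{12}|\big|,\qquad
\rho(t):=\int_{B_3^2}\eta(z,t)\,dz+\int_{B_3^2\setminus B_{1/2}^2}v(z,t)\,dz .
\]

\begin{lem}\label{small}
We have $S_{pq}\to0$ in $L^1(Q)$ and $\rho\to0$ in $L^1(B_1^{n-2})$.
\end{lem}

\begin{proof}
By \eqref{bu1}, $2S_{pp}=eg_{pp}-T_{pp}\wto0$. Since $S\ge0$, the first claim follows. Every component of $\omega$ other than $\pm\omega_{12}$ carries an index $p\ge3$, so
\[
h\eta\le\epsilon^2|v^2-\omega_{12}^2|\le|\xi|+2\sum_pS_{pp}+o(1)\,e\to0\qquad\text{in }L^1(Q).
\]
Also $\eta\le v$, by \eqref{b1}. For $\beta\in(0,1)$, we split $Q$ into $\{h\ge\beta\}$ and $\{h<\beta\}$ to get
\[
\int_Q\eta\le\frac1\beta\int_Qh\eta+\frac1{\log(1/\beta)}\int_Qv\log\frac1h .
\]
Letting $k\to\infty$ and then $\beta\to0$, we see from \eqref{bu2} that $\eta\to0$ in $L^1(Q)$. The second term of $\rho$ tends to $0$ in $L^1$ because $\nu$ is supported on $\{z=0\}$.
\end{proof}

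Fix $\zeta\in C_c^\infty(B_2^2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_1^2$, and consider the slice integrals
\[
I_e(t):=\int\zeta e\,dz,\qquad I_v(t):=\int\zeta v\,dz,\qquad I_\omega(t):=\int\zeta\omega_{12}\,dz .
\]
The next lemma is the source of the quantization.

\begin{lem}\label{slice}
There is a constant $c_0>0$ such that, for all large $k$ and all $t\in B_1^{n-2}$, the following hold.
\begin{enumerate}
\item[(a)] $I_v(t)\le(1+o(1))I_e(t)+C\rho(t)$, where $o(1)\to0$ uniformly in $t$.
\item[(b)] If $\rho(t)\le c_0$, there are integers $N$ and $N'$ with
\[
|I_v(t)-2\pi N|+|I_\omega(t)-2\pi N'|\le C\rho(t).
\]
If $u$ has no zeros in $B_2^2\times\{t\}$, we can take $N=N'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We restrict all functions and forms to the slice $B_3^2\times\{t\}$ and write $\rho=\rho(t)$. Fix a smooth function $\kappa:\R\to[-1,1]$ with $\kappa(s)=\operatorname{sgn}s$ for $|s|\ge\frac12$, and set
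\[
\chi:=\kappa(\omega_{12}/v),\qquad G:=\big\{z\in B_2^2:\ |z|\ge1\ \text{ or }\ |\omega_{12}|\le v/2\big\}.
\]
Since $v\le2\eta$ wherever $|\omega_{12}|\le v/2$, we have $\int_Gv\le2\rho$. On $B_2^2\setminus G$ we have $\chi\omega_{12}=|\omega_{12}|$. Hence
\begin{equation}\label{s1}
\Big|I_v-\int\zeta\chi\,\omega\Big|\le\int_{B_2^2}\eta+3\int_Gv\le C\rho .
\end{equation}
Let $\phi$ be either $\zeta\chi$ or $\zeta$. On the open set $B_2^2\setminus G$, the function $\phi$ is locally constant, with values $\pm1$. By \eqref{b1} and \eqref{b2}, we have $|d(\omega_{12}/v)|\le C/\epsilon$, and thus $|d\phi|\le C/\epsilon$. Since $|j|\le3\epsilon v$, it follows that
\begin{equation}\label{s2}
\int|d\phi||j|\le C\int_Gv\le C\rho .
\end{equation}
By \eqref{jac} and Stokes' theorem,
\[
\int\zeta\chi\,\omega=\int\zeta\chi\,J+\int d(\zeta\chi)\wedge j\le(1+o(1))I_e+C\rho .
\]
Together with \eqref{s1}, this proves (a).

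For (b), we first show that $u$ does not vanish on $G$. Let $z_0\in G$. By the bounds on $dv$ and $d(\omega_{12}/v)$, there is a disk of radius $c\epsilon$ about $z_0$ on which $v\ge v(z_0)/2$, and on which either $|z|>\frac12$ throughout or $\eta\ge v/4$ throughout. Therefore $\rho\ge c\epsilon^2v(z_0)=c\,h(z_0)$. If $c_0$ is small, we deduce that
\[
|u|^2\ge1-2h\ge\tfrac12\qquad\text{on }G .
\]
The zeros of $u$ in $B_2^2$ thus form a compact subset of $B_2^2\setminus G$. Choose a compact set $U\subset B_2^2\setminus G$ with smooth boundary that contains them in its interior. If there are no zeros, take $U=\emptyset$.

Trivialize $L$ over the slice and write $\nabla=d-iA$. Away from its zeros, $u=|u|\exp(i\vartheta)$ locally, where the closed form $d\vartheta$ is globally defined and has periods in $2\pi\Z$. Moreover $j=|u|^2(d\vartheta-A)$. Since $d\phi$ vanishes outside $G$, Stokes' theorem and \eqref{s2} give
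\[
\int\phi\,\omega=-\int d\phi\wedge A=\int_Gd\phi\wedge\frac j{|u|^2}-\int_{B_2^2\setminus U}d(\phi\,d\vartheta)=O(\rho)+\int_{\partial U}\phi\,d\vartheta .
\]
On each component of $\partial U$, the function $\phi$ is a constant $\pm1$, so the last integral lies in $2\pi\Z$. The choice $\phi=\zeta\chi$, with \eqref{s1}, gives $N$. The choice $\phi=\zeta$ gives $N'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In coordinates, $\operatorname{div}T=0$ and $d\omega=0$ give
\[
\partial_qe=2\sum_{a=1}^n\partial_aS^a_q+O(e),\qquad\partial_q\omega_{12}=\partial_1\omega_{q2}+\partial_2\omega_{1q},
\]
where $O(e)$ accounts for the Christoffel symbols. We multiply by $\zeta$, integrate in $z$, and move $\partial_1$ and $\partial_2$ onto $\zeta$. This yields
\[
\partial_qI_e=\sum_p\partial_p\Big(2\int\zeta S^p_q\,dz\Big)+Y_q,\qquad\partial_qI_\omega=Y_q',
\]
with $Y_q$ and $Y_q'$ bounded in $L^1(B_1^{n-2})$. By Lemma \ref{small}, the terms in parentheses tend to $0$ in $L^1$. So Lemma \ref{constancy} of the Appendix upgrades the weak convergence in \eqref{bu1} to
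\[
I_e\to2\pi\theta(x),\qquad I_\omega\to2\pi\theta(x)\Omega_{12}(x)\qquad\text{in measure on }B_1^{n-2}.
\]
(For $n=2$, this is immediate from \eqref{bu1}.)

By Lemmas \ref{small} and \ref{slice}(a), $(I_v-I_e)^+\to0$ in $L^1$. By \eqref{bu1}, $\int(I_v-I_e)\,dt\to0$. Hence $I_v-I_e\to0$ in $L^1$, and we can pick points $t_k$ such that
\[
\rho(t_k)\to0,\qquad I_v(t_k)\to2\pi\theta(x),\qquad I_\omega(t_k)\to2\pi\theta(x)\Omega_{12}(x).
\]
Lemma \ref{slice}(b) now shows that $\theta(x)$ and $\theta(x)\Omega_{12}(x)$ are limits of integers, and hence integers. Since $\theta(x)>0$, it also shows that $u_k$ vanishes somewhere on the slice for all large $k$. In the original scale, this zero lies within distance $4r_k$ of $x$.

Finally, $\Omega(x)\nu$ is closed, being a weak limit of closed forms. As $\partial_p\nu=0$, while $\partial_1\nu$ and $\partial_2\nu$ are linearly independent, this means that $dy^1\wedge\Omega(x)=dy^2\wedge\Omega(x)=0$. Thus $\Omega(x)=\Omega_{12}(x)\,dy^1\wedge dy^2$.
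\end{proof}

\subsection{Integrality, level sets and curvature}

We return to the original scale.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rect}, $\mu$ is the weight of a stationary rectifiable varifold $V$. By Proposition \ref{key}, its multiplicity is an integer $\mu$-almost everywhere. This is (i).

On $\{|u_k|\le\delta\}$ we have $h_k\ge\frac12(1-\delta^2)>0$. By Lemma \ref{density} and the compactness of $M$, these sets eventually lie in any given neighborhood of $\spt\mu$. Conversely, good points are dense in $\spt\mu$. Given $s>0$, we can therefore cover $\spt\mu$ by finitely many balls of radius $s$ centered at good points. By Proposition \ref{key}, each of these balls contains a zero of $u_k$ for all large $k$. This is (ii).

By \eqref{equi}, for every smooth $(n-2)$-form $\gamma$,
\[
\frac1{2\pi}\int_M\omega_k\wedge\gamma\ \to\ \Gamma(\gamma):=\int_M*(\Omega\wedge\gamma)\,d\mu=\int_\Sigma\langle*(\theta\Omega),\gamma\rangle\,d\cH^{n-2}.
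\]
By Proposition \ref{key}, $*(\theta\Omega)$ is almost everywhere an integer multiple of a unit volume form of the tangent plane to $\Sigma$. So $\Gamma$ is an integer rectifiable current, with $|\Gamma|=|\Omega|\mu\le\mu$. Since each $\omega_k$ is closed, $\partial\Gamma=0$. This is (iii).
\end{proof}

\begin{remark}
The orientation of $M$ is needed only to define $\Gamma$. The real homology class of $\Gamma$ is Poincar\'e dual to $c_1(L)$, which each form $\frac1{2\pi}\omega_k$ represents.

The proof also gives two further facts. The integers $N$ and $N'$ in Lemma \ref{slice} are sums of the same winding numbers with different signs, so the multiplicities of $V$ and $\Gamma$ agree modulo $2$. Also, the splitting used in Lemma \ref{small}, applied on all of $M$ with $|\omega|$ in place of $|\omega_{12}|$, shows that $|\omega|-\sigma\to0$ in $L^1(M)$. On closed manifolds, this conclusion of \cite{BGH} therefore holds in every dimension and without stability.
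\end{remark}

\appendix
\section*{Appendix. The constancy lemma}
\renewcommand{\thesection}{A}
\setcounter{thm}{0}
\setcounter{equation}{0}

We prove the version of Allard's lemma \cite{All} used above; compare \cite[Lemma~3.2]{DDG}. Let $\Phi$ be the fundamental solution of the Laplacian on $\R^m$, $m\ge1$. The Calder\'on--Zygmund theorem \cite[Chapter~II]{Stein} states that
\begin{equation}\label{CZ}
\big|\{|\partial_p\partial_q(\Phi*X)|>s\}\big|\le C(m)\,s^{-1}\|X\|_{L^1}\qquad\text{for }X\in C_c^\infty(\R^m),\ s>0 .
\end{equation}

\begin{lem}\label{constancy}
Let $f_k$, $X_k^{pq}$ and $Y_k^q$ be smooth functions on a ball $B\subset\R^m$, with
\[
\partial_qf_k=\sum_p\partial_pX_k^{pq}+Y_k^q\qquad\text{for }q=1,\dots,m .
\]
Suppose that $f_k$ and $Y_k^q$ are bounded in $L^1(B)$, that $X_k^{pq}\to0$ in $L^1(B)$, and that $f_k\to f\in L^1(B)$ as distributions. Then $f_k\to f$ in measure.
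\end{lem}

\begin{proof}
Multiplying $f_k$, $f$ and $X_k^{pq}$ by a cut-off function preserves the hypotheses, with new functions $Y_k^q$. So we may assume that all the functions are supported in a fixed compact subset of $B$. Then
\[
f_k=\Phi*\Delta f_k=\sum_{p,q}\partial_p\partial_q(\Phi*X_k^{pq})+\sum_q(\partial_q\Phi)*Y_k^q .
\]
The first sum tends to $0$ in measure, by \eqref{CZ}. It also tends to $0$ as a distribution, so the second sum tends to $f$ as a distribution. Since $\partial_q\Phi\in L^1_{loc}$, the second sum is bounded in $L^1_{loc}$ and uniformly continuous there under translations. It is therefore precompact in $L^1_{loc}$, and converges to $f$ in $L^1(B)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. \textbf{44}, Amer. Math. Soc., 1986, 1--28.

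\bibitem{AS} L. Ambrosio and H. M. Soner, \emph{A measure theoretic approach to higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997), 27--49.

\bibitem{BGH} M. Badran, M. A. M. Guaraco and A. Halavati, \emph{Integral curvature estimates and geodesic limits for stable abelian Higgs fields}, arXiv:2609.21893.

\bibitem{Bog} E. B. Bogomol'nyi, \emph{The stability of classical solutions}, Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem{CJ} M. Czubak and R. L. Jerrard, \emph{Topological defects in the abelian Higgs model}, arXiv:1210.2669.

\bibitem{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, \emph{Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies}, Comm. Pure Appl. Math. \textbf{71} (2018), 1123--1148.

\bibitem{DHP} G. De Philippis, A. Halavati and A. Pigati, \emph{Decay of excess for the abelian Higgs model}, arXiv:2405.13953.

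\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HJS} M.-C. Hong, J. Jost and M. Struwe, \emph{Asymptotic limits of a Ginzburg--Landau type functional}, in: Geometric analysis and the calculus of variations, Int. Press, 1996, 99--123.

\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations \textbf{10} (2000), 49--84.

\bibitem{JT} A. Jaffe and C. H. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem{LO} Y. Li and G. Orriols, \emph{Abelian Higgs vortices near a minimal surface with multiplicity}, arXiv:2612.13682.

\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem{PPS} D. Parise, A. Pigati and D. Stern, \emph{The parabolic $U(1)$-Higgs equations and codimension-two mean curvature flows}, arXiv:2307.15134.

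\bibitem{PS} A. Pigati and D. Stern, \emph{Minimal submanifolds from the abelian Higgs model}, Invent. Math. \textbf{223} (2021), 1027--1095; arXiv:1905.13726.

\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum principles in differential equations}, Prentice-Hall, 1967.

\bibitem{Sim} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\end{thebibliography}

\end{document}
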